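# Commuting graphs of infinite transformation semigroups and the first ω-Erdős cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Kinyon and Konieczny determined the diameter of the commuting graph of every ideal of the full transformation semigroup $T(X)$ when $X$ is finite. We remove the finiteness hypothesis. For $T(X)$ itself, the diameter is $6$ if $X$ is countably infinite, $4$ if $X$ is uncountable and smaller than the first $\omega$-Erdős cardinal, and $3$ from that cardinal on. We also determine the diameters for all nonzero ideals of the partial transformation semigroup on an infinite set.

## 1. Introduction

The *commuting graph* $\mathcal G(S)$ of a noncommutative semigroup $S$ has the noncentral elements of $S$ as vertices. Two distinct vertices are adjacent if they commute. A disconnected graph has diameter $\infty$.

Let $T(X)$ and $P(X)$ be the semigroups of full and partial transformations of a set $X$. The *rank* of a map is the cardinality of its image. For either semigroup $S$, the ideals other than $\{\emptyset\}$ are
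$$I_\lambda(S)=\{a\in S:\operatorname{rank}a<\lambda\},\qquad 2\le\lambda\le |X|^+ .$$

### Previous results

Let $|X|=n$ be finite. Araújo, Kinyon and Konieczny [2, Theorems 2.17 and 2.22] proved the following.

* For $2\le r<n$, the graph $\mathcal G(I_{r+1}(T(X)))$ has diameter $5$, except that the diameter is $4$ if $n=3$, or if $r=4$ and $n\in\{5,6,7\}$.
* The graph $\mathcal G(T(X))$ is disconnected for prime $n$, has diameter $4$ for $n=4$, and has diameter $5$ for composite $n\ge6$.

Paulista [8] proved that $\mathcal G(P(X))$ and $\mathcal G(T(X))$ have the same diameter for finite $X$. Araújo, Bentz and Konieczny [1] treated the finite symmetric inverse semigroup and its ideals.

For infinite $X$, centralizers of individual maps have been studied [3, 6, 7], but to my knowledge the diameters have not been determined. The basic step in [2] replaces a map by an idempotent power, which need not exist on an infinite set.

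### New results

We work in ZFC. The relation $\kappa\to(\omega)^{<\omega}_2$ means that every $f:[\kappa]^{<\omega}\to\{0,1\}$ has an infinite *homogeneous* set, that is, an infinite $H\subseteq\kappa$ such that $f$ is constant on $[H]^n$ for each $n$. The least such $\kappa$ is the *first $\omega$-Erdős cardinal* $\kappa(\omega)$, and the relation holds exactly when $\kappa\ge\kappa(\omega)$. If there is no such cardinal, we regard every cardinal as smaller than $\kappa(\omega)$.

**Theorem.** *Let $X$ be an infinite set.*

**(A)** *The commuting graphs of $T(X)$ and $P(X)$ have the following diameters.*

| Size of $X$ | $\operatorname{diam}\mathcal G(T(X))$ | $\operatorname{diam}\mathcal G(P(X))$ |
|---|---|---|
| $\lvert X\rvert=\aleph_0$ | $6$ | $5$ |
| $\aleph_0<\lvert X\rvert<\kappa(\omega)$ | $4$ | $4$ |
| $\lvert X\rvert\ge\kappa(\omega)$ | $3$ | $3$ |

**(B)** *For $S=T(X)$ or $S=P(X)$, the proper ideals satisfy*
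$$\operatorname{diam}\mathcal G(I_\lambda(S))=\begin{cases}\infty&\text{if }\lambda=2,\\ 5&\text{if }3\le\lambda<\aleph_0,\\ 2&\text{if }\aleph_0\le\lambda\le|X|.\end{cases}$$

Together with [2], this determines the diameter for every ideal of $T(X)$ on every set with at least two points. The upper bound $5$ for the connected graphs in [2] and the equality of diameters in [8] both fail at exactly one cardinality, namely $\aleph_0$.

The cardinal $\kappa(\omega)$ is strongly inaccessible if it exists (see [4]). Thus, for example, $\mathcal G(T(\mathbb R))$ has diameter $4$. We also obtain an algebraic form of a large cardinal axiom.

**Corollary.** *There is a set $X$ with $\operatorname{diam}\mathcal G(T(X))=3$ if and only if an $\omega$-Erdős cardinal exists. In particular, if ZFC is consistent, it does not prove that such a set exists.*

### Methods and credit

Shelah [9] showed that $\kappa(\omega)$ is the threshold for the existence of large antichains of labelled trees; see also [4, 12]. Lemma 5.4 is a variant of the positive half of his theorem, and Lemma 6.3 uses the shifting idea behind the negative half. Lemma 6.2 is a form of a theorem of Silver [10]. We prove all three in the form needed.

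The main new construction is Proposition 6.4. A map commuting with the parent map of a tree need not preserve any labels on the tree, so Shelah's antichains do not apply directly. We encode labels in the difference between the height functions of two trees on the same set, and detect them by a four-point identity.

Apart from textbook facts, the only result used without proof is the theorem of Vopěnka, Pultr and Hedrlín stated in Proposition 6.1.

Sections 2–6 treat $T(X)$, and Section 7 treats $P(X)$.

### Conventions

From now on $X$ is infinite, maps act on the right, and "countable" includes finite. The constant map with value $x$ is $\bar x$. The *support* of a full map is the set of points it moves.

A nonempty partial map commutes with $\bar x$ only if it fixes $x$. Hence the vertices of each graph in the theorem are the elements of the ideal other than $\mathrm{id}$ and $\emptyset$.

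We write $a\sim b$ if $a$ and $b$ are commuting vertices, possibly equal. Thus $\operatorname{dist}(a,b)\le n$ if and only if there is a chain $a=a_0\sim a_1\sim\dots\sim a_n=b$.

## 2. Maps commuting with a given map

Fix $a\in T(X)$. Points $x,y$ lie in the same *component* if $xa^i=ya^j$ for some $i,j\ge0$. The map $a$ is *connected* if it has one component. A point $x$ is *periodic* if $xa^n=x$ for some $n\ge1$. The *children* of $x$ are its preimages under $a$, and its *cone* is
$$C(x)=\{y:ya^n=x\text{ for some }n\ge0\}.$$
A point has at most one periodic child, and the cones of its nonperiodic children are pairwise disjoint.

A component without periodic points has a *height function* $h$ with values in $\mathbb Z$, satisfying $h(xa)=h(x)-1$. To define it, fix a point $o$ in the component and put $h(x)=i-j$ whenever $xa^i=oa^j$. On a component with a cycle of length $m$, the same formula defines a height function with values in $\mathbb Z/m$.

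Given a colouring $\chi:X\to\omega$, define relations $\preceq_\alpha$ by recursion on the ordinal $\alpha$. We put $x\preceq_\alpha y$ if $\chi(x)=\chi(y)$ and, for every $\beta<\alpha$ and every child $x'$ of $x$, some child $y'$ of $y$ satisfies $x'\preceq_\beta y'$.

These relations decrease with $\alpha$, so they stabilize at a relation $\preceq$. If $x\not\preceq y$, let $\rho(x,y)$ be the least $\alpha$ with $x\not\preceq_\alpha y$. The definition gives two properties.

* **(S1)** If $x\preceq y$, then $\chi(x)=\chi(y)$, and for every child $x'$ of $x$ there is a child $y'$ of $y$ with $x'\preceq y'$.
* **(S2)** If $x\not\preceq y$ and $\chi(x)=\chi(y)$, then $x$ has a child $q(x,y)$ such that every child $y'$ of $y$ satisfies $q(x,y)\not\preceq y'$ and $\rho(q(x,y),y')<\rho(x,y)$.

The next lemma is an instance of the classical construction of homomorphisms of monounary algebras, which goes back to Novotný; compare [3].

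**Lemma 2.1.** *If $x\ne y$ and $xa=ya$, then $a$ commutes with an idempotent whose support is $C(x)$ or $C(y)$.*

*Proof.* After possibly interchanging $x$ and $y$, we shall have $x$ nonperiodic and a map $e:C(x)\to X\setminus C(x)$ such that
$$xe=y,\qquad (ze)a=(za)e\quad\text{for all }z\in C(x)\setminus\{x\}.$$
Extending $e$ by the identity then gives the required idempotent, because $xa\notin C(x)$ and $X\setminus C(x)$ is invariant under $a$.

Suppose one of the two points, say $y$, is periodic. Then $C(x)$ contains no periodic point. If $za^n=x$, let $ze$ be the unique periodic point $z'$ with $z'a^n=y$.

Suppose neither is periodic, and use the constant colouring. If $x\not\preceq y$ and $y\not\preceq x$, then by (S2) the points $q(x,y)$ and $q(y,x)$ are again incomparable, with a smaller value of $\rho$. Repeating this gives an infinite decreasing sequence of ordinals. We may therefore assume $x\preceq y$. Starting from $xe=y$, use (S1) recursively to choose $ze$ to be a child of $(za)e$ with $z\preceq ze$. All values lie in $C(y)$, which is disjoint from $C(x)$. ∎

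**Lemma 2.2.** *If $a$ has no fixed point, then it commutes with a map $a'\ne\mathrm{id}$ that has at least two components and is either idempotent or without fixed points.*

*Proof.* If $a$ is not injective, take the idempotent from Lemma 2.1. Its image is invariant under $a$, so has at least two points. These lie in different components of the idempotent.

If $a$ is injective and disconnected, take $a'=a$.

If $a$ is injective and connected, it has no periodic point, since $X$ is infinite. Take $a'=a^2$, which has no fixed point and preserves the parity of the height. ∎

**Lemma 2.3** (compare [2, Lemma 2.5]). *Let $e\in T(X)$ be idempotent and $x\in X$. The map $g$ that fixes $x$ and sends all other points to $xe$ has rank at most $2$ and commutes with $e$ and $\bar x$.*

*Proof.* Both $eg$ and $ge$ are constant with value $xe$, and $xg=x$. ∎

**Lemma 2.4.** *Let $\lambda$ be infinite, and let $c,d\in T(X)$ have rank less than $\lambda$. Then some map $g$ of rank less than $\lambda$ commutes with both and fixes $\operatorname{im}c\cup\operatorname{im}d$ pointwise.*

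*Proof.* The map $x\mapsto(xc,xd)$ has fewer than $\lambda$ nonempty fibres. Choose a set $Z\supseteq\operatorname{im}c\cup\operatorname{im}d$ meeting all of them, with $|Z|<\lambda$. Let $g$ fix $Z$ pointwise and send every other point to a point of $Z$ in the same fibre. Then $gc=c=cg$ and $gd=d=dg$. ∎

## 3. Proper ideals of $T(X)$

Distinct constants do not commute, which settles $\lambda=2$. Together with Lemma 2.4, this also gives diameter $2$ for $\aleph_0\le\lambda\le|X|$.

Let $J=I_{r+1}(T(X))$ with $2\le r<\aleph_0$. Here the method of [2] adapts. Any $a,b\in J$ have only finitely many powers, so they have idempotent powers $e$ and $f$, respectively. For $x\in\operatorname{im}f$, Lemma 2.3 gives a chain in $J$:
$$a\sim e\sim g\sim\bar x\sim f\sim b.$$

For the lower bound, choose distinct points $x_i,y_i$ for $i\in\mathbb Z/r$. Put
$$x_ia=y_ia=x_{i+1},\qquad y_ib=y_{i+1},\qquad x_ib=y_{i+2}.$$
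Let $a$ send all other points to $x_0$, and let $b$ send them to $y_0$. Then $a,b\in J$ are connected. The idempotents $e=a^r$ and $f=b^r$ satisfy $y_ie=x_i$ and $x_if=y_{i+1}$.

Suppose $c\in J$ commutes with $a$. It preserves the set of periodic points of $a$, so there is $k\ge0$ with $x_ic=x_{i+k}$ for all $i$. Since $\operatorname{rank}c\le r$, its image is $\{x_i:i\in\mathbb Z/r\}$. Hence $c=ce=ec=ea^k$, and so $c^r=e$. Likewise $d^r=f$ for every $d\in J$ commuting with $b$.

In a chain $a\sim c\sim g\sim d\sim b$ in $J$, the map $g$ would therefore commute with $e$ and $f$. Its image would be nonempty and invariant under both, so it would contain all $2r$ points $x_i,y_i$. This is impossible, and the diameter is $5$.

## 4. Countably infinite sets

**Proposition 4.1.** *For every infinite $X$, the diameter of $\mathcal G(T(X))$ is at most $6$.*

*Proof.* Fix $x\in X$. We show that every vertex $a$ is within distance $3$ of $\bar x$.

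If $a$ commutes with a nonidentity idempotent, this follows from Lemma 2.3. That includes the case in which $a$ has a fixed point, since $a$ then commutes with a constant.

Otherwise, Lemma 2.2 gives $a\sim a'$, where $a'$ is disconnected and has no fixed point. Let $g$ be the identity on the $a'$-component of $x$ and agree with $a'$ elsewhere. Then $a\sim a'\sim g\sim\bar x$. ∎

**Proposition 4.2.** *The graph $\mathcal G(T(\mathbb Z))$ has two vertices at distance at least $6$.*

*Proof.* Let $a$ be the map $x\mapsto x+1$. Let $\mathcal C$ be the set of nonidentity maps commuting with $a^k$ for some $k\ge1$. For $c\in\mathcal C$, the function $x\mapsto xc-x$ is periodic and not identically zero. Hence $\mathcal C$ is countable. Moreover, given $c\in\mathcal C$ and a finite set, there is an $x$ such that $x$ and $xc$ are distinct and both outside that set.

We construct a permutation $\pi$ of $\mathbb Z$ as an increasing union of finite partial injections. We meet the following countably many requirements one at a time.

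* **(R1)** Each integer lies in the domain and the image of $\pi$.
* **(R2)** For any two residue classes $U,V$, to any positive moduli, $U\pi\cap V\ne\emptyset$.
* **(R3)** For any $c,e\in\mathcal C$, the maps $c$ and $\pi e\pi^{-1}$ do not commute.

Each instance of (R1) or (R2) can clearly be met by a finite extension. Requirement (R2) is needed only in Section 7.

For an instance of (R3), choose $x,x'$ such that $x,xc,x',x'c$ are distinct and outside the current domain. Choose $y,y',y''$ such that $y,ye,y',y'e,y''$ are distinct and outside the current image. Set
$$x\pi=y,\qquad x'\pi=ye,\qquad (xc)\pi=y',\qquad (x'c)\pi=y''.$$
For any permutation extending these assignments, $d=\pi e\pi^{-1}$ satisfies $xd=x'$. Thus $xdc\pi=y''\ne y'e=xcd\pi$, as required.

Let $b=\pi a\pi^{-1}$. The vertices commuting with $a$ are the translations $a^k$ with $k\in\mathbb Z\setminus\{0\}$, and similarly for $b$. A chain of length $5$ would therefore have the form
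$$a\sim a^k\sim c\sim d\sim b^l\sim b.$$
Then $c$ and $\pi^{-1}d\pi$ belong to $\mathcal C$, contradicting (R3). ∎

## 5. Uncountable sets: upper bounds

**Lemma 5.1.** *Every $a\in T(X)$ commutes with a map of countable rank or with a nonidentity map of finite support.*

*Proof.* First suppose there is a sequence $z_0,z_1,\dots$, with repetitions allowed, such that $z_{n+1}a=z_n$. Put $z_{-n}=z_0a^n$ for $n\ge1$. For each $m$ that occurs as a cycle length of $a$, fix one cycle $(z^m_i)_{i\in\mathbb Z/m}$, indexed so that $z^m_{i+1}a=z^m_i$.

Choose a height function $h$ on each component. Define $xc=z_{h(x)}$ on components without cycles, and $xc=z^m_{h(x)}$ on components with an $m$-cycle. Then $c$ commutes with $a$ and has countable rank.

Now suppose there is no such sequence. In particular, $a$ has no periodic point.

If $a$ is injective, every point is uniquely of the form $ua^n$ with $u\notin\operatorname{im}a$ and $n\ge0$. Fix $u_0\notin\operatorname{im}a$. The map $ua^n\mapsto u_0a^n$ commutes with $a$ and has countable rank.

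If $a$ is not injective, there is a point $z$ with at least two children such that every other point of $C(z)$ has at most one child. Otherwise we could construct a sequence of the excluded kind. The cone of each child of $z$ is then a finite path, and Lemma 2.1 gives a nonidentity map of finite support commuting with $a$. ∎

**Lemma 5.2.** *Let $X$ be uncountable, $b\in T(X)$, and $K\subseteq X$ finite. Then $b$ commutes with a map $d\ne\mathrm{id}$ that fixes $K$ pointwise and maps $X\setminus K$ into itself.*

*Proof.* If some point has uncountably many children under $b$, it has two nonperiodic children whose cones miss $K$. The construction in Lemma 2.1 maps one of these cones into the other and fixes all remaining points, as required.

Otherwise every component is countable, so the union $W$ of the components missing $K$ is uncountable. If $b$ moves a point of $W$, let $d$ agree with $b$ on $W$ and be the identity elsewhere. If not, let $d$ transpose two points of $W$. ∎

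**Proposition 5.3.** *If $X$ is uncountable, any two vertices $a,b$ of $\mathcal G(T(X))$ are at distance at most $4$. If one of them commutes with a nonidentity map of finite support, their distance is at most $3$.*

*Proof.* Suppose $a\sim c$, where $c$ has finite support $L$. Apply Lemma 5.2 to $b$ and $K=L\cup Lc$. The maps $c$ and $d$ both preserve $K$ and its complement, and on each of these sets one of them is the identity. Thus $a\sim c\sim d\sim b$.

If neither vertex commutes with such a map, Lemma 5.1 gives $a\sim c$ and $b\sim d$ with $c,d$ of countable rank. Lemma 2.4 with $\lambda=\aleph_1$ gives $a\sim c\sim g\sim d\sim b$. Here $c,g,d$ are vertices because $X$ is uncountable. ∎

We use the following standard device twice. Let $M$ be a structure in a countable language whose universe is a cardinal $\kappa$. List its first-order formulas as $\varphi_1,\varphi_2,\dots$, each occurring infinitely often, so that the free variables of $\varphi_n$ are among $v_0,\dots,v_{n-1}$. Define
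$$F_M(\alpha_0,\dots,\alpha_{n-1})=\text{the truth value of }\varphi_n(\alpha_0,\dots,\alpha_{n-1})\text{ in }M.$$
If $\kappa\ge\kappa(\omega)$, the restriction of $F_M$ to increasing tuples has a homogeneous set $t_0<t_1<\cdots$. This is a sequence of *indiscernibles*: increasing tuples from it of the same length satisfy the same formulas. To see this, pad the tuples with later terms of the sequence.

**Lemma 5.4.** *Let $|X|\ge\kappa(\omega)$, $b\in T(X)$ and $\chi:X\to\omega$. Then $b$ commutes with a map $d\ne\mathrm{id}$ such that $\chi(xd)=\chi(x)$ for all $x$.*

*Proof.* Identify $X$ with its cardinality. Define $\preceq$, $\rho$ and $q$ from $b$ and $\chi$ as in Section 2, and extend $q$ arbitrarily to $X^2$. Take indiscernibles $t_0<t_1<\cdots$ for the structure
$$\bigl(X,\ b,\ q,\ \preceq,\ (\chi^{-1}(m))_{m<\omega}\bigr).$$

We claim that $t_0b^k\preceq t_1b^k$ for every $k\ge0$. Suppose this fails for some $k$, and define
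$$x_{i,0}=t_ib^k,\qquad x_{i,n+1}=q(x_{i,n},x_{i+1,n}).$$
The point $x_{i,n}$ is the value at $(t_i,\dots,t_{i+n})$ of a term independent of $i$. Hence $\chi(x_{i,n})$ is independent of $i$. Indiscernibility also gives $x_{i,0}\not\preceq x_{i+1,0}$ for all $i$.

Suppose that $x_{i,n}\not\preceq x_{i+1,n}$ for all $i$. By (S2), each $x_{i,n+1}$ is a child of $x_{i,n}$. By (S2) again, for all $i$,
$$x_{i,n+1}\not\preceq x_{i+1,n+1},\qquad \rho(x_{i,n+1},x_{i+1,n+1})<\rho(x_{i,n},x_{i+1,n}).$$
Induction on $n$ produces an infinite decreasing sequence of ordinals. This contradiction proves the claim.

On $O=\{t_0b^k:k\ge0\}$ define $(t_0b^k)d=t_1b^k$. This is well defined by indiscernibility, and $x\preceq xd$ for $x\in O$. Extend $d$ to the component of $t_0$ by recursion on the least $n$ with $xb^n\in O$: using (S1), choose $xd$ to be a child of $(xb)d$ with $x\preceq xd$. Let $d$ be the identity on all other components.

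Then $d$ commutes with $b$, preserves colours, and sends $t_0$ to $t_1$. ∎

**Proposition 5.5.** *If $|X|\ge\kappa(\omega)$, the diameter of $\mathcal G(T(X))$ is at most $3$.*

*Proof.* Let $a,b$ be vertices. By Lemma 5.1 and Proposition 5.3, we may assume $a\sim c$ with $c$ of countable rank. Choose $\chi:X\to\omega$ so that points of the same colour have the same image under $c$, and each point of $\operatorname{im}c$ has a colour of its own. The map $d$ from Lemma 5.4 satisfies $dc=c=cd$. Hence $a\sim c\sim d\sim b$. ∎

## 6. Uncountable sets: lower bounds

The bound $3$ follows from the standard encoding of a relation by two unary operations, due to Hedrlín and Pultr [5].

**Proposition 6.1.** *For every infinite $X$, there are connected maps $a,b$ at distance at least $3$ in $\mathcal G(T(X))$.*

*Proof.* Vopěnka, Pultr and Hedrlín [11] proved that every set $V$ carries a relation $E\subseteq V^2$ such that the only map $V\to V$ sending pairs in $E$ to pairs in $E$ is the identity. Take $|V|=|X|$ and identify $X$ with $V\sqcup E\sqcup\{0,1\}$. Let both $a$ and $b$ interchange $0$ and $1$, and put
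$$va=0,\quad vb=1\quad(v\in V),\qquad (u,v)a=u,\quad (u,v)b=v\quad((u,v)\in E).$$

Suppose $g$ commutes with $a$ and $b$. It either fixes or interchanges $0$ and $1$. In the second case, for $v\in V$, the point $x=vg$ would satisfy $(xa,xb)=(1,0)$. There is no such point.

Thus $g$ fixes $0$ and $1$, and so preserves $V=\{x:(xa,xb)=(0,1)\}$. For $(u,v)\in E$, the point $(u,v)g$ has images $ug,vg\in V$ under $a,b$. It must therefore be the element $(ug,vg)$ of $E$. Hence $g$ is the identity on $V$, and then on $E$. ∎

For the rest of this section, fix an infinite cardinal $\kappa<\kappa(\omega)$.

**Lemma 6.2** (Silver). *There is a $\{0,1\}$-valued function $F$ on the nonempty finite sequences from $\kappa$ with the following property. For every sequence $(\alpha_i)_{i<\omega}$ in $\kappa$ with $\alpha_0\ne\alpha_1$, there is $n\ge1$ such that*
$$F(\alpha_0,\dots,\alpha_{n-1})\ne F(\alpha_1,\dots,\alpha_n).$$

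*Proof.* Let $f:[\kappa]^{<\omega}\to\{0,1\}$ have no infinite homogeneous set. Let $M=(\kappa,<,(R_n)_{n\ge1})$, where $R_n(\beta_1,\dots,\beta_n)$ means $f(\{\beta_1,\dots,\beta_n\})=1$. Put $F=F_M$.

Suppose $(\alpha_i)$ is a counterexample. Then $(\alpha_0,\dots,\alpha_{n-1})$ and $(\alpha_1,\dots,\alpha_n)$ satisfy the same formulas, for every $n$. Let $H$ consist of the elements definable in $M$ from finitely many $\alpha_i$. The well-order provides definable Skolem functions, so $H$ is an elementary substructure of $M$. The assignment $\alpha_i\mapsto\alpha_{i+1}$ extends to an elementary embedding $j:H\to H$, which is not the identity.

Let $\gamma_0$ be the least element moved by $j$, and put $\gamma_{k+1}=j(\gamma_k)$. Since $j$ is strictly order-preserving, $\gamma_0<\gamma_1<\cdots$. Since $j$ fixes every element of $H$ below $\gamma_0$, for every formula $\varphi$ and all indices $i_1,\dots,i_m\ge0$ we have
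$$H\models\forall\vec v<\gamma_0\ \bigl(\varphi(\vec v,\gamma_{i_1},\dots,\gamma_{i_m})\leftrightarrow\varphi(\vec v,\gamma_{i_1+1},\dots,\gamma_{i_m+1})\bigr).$$
Applying $j^k$ shows that the same statement holds with the bound $\gamma_k$ in place of $\gamma_0$, whenever all the indices are at least $k$.

Now let $i_1<\dots<i_n$ and $1\le l\le n$. Taking $k=i_l$, we see that $f(\{\gamma_{i_1},\dots,\gamma_{i_n}\})$ is unchanged when $i_l,\dots,i_n$ are all increased by $1$. Every increasing $n$-tuple of indices arises from $(0,\dots,n-1)$ by such moves. Thus $\{\gamma_k:k<\omega\}$ is homogeneous for $f$, a contradiction. ∎

Let $\kappa^{<\omega}$ be the set of finite words over $\kappa$, and put
$$Y=\kappa^{<\omega}\sqcup\{-1,-2,\dots\},$$
so that $|Y|=\kappa$. Define $p\in T(Y)$ to delete the last letter of a nonempty word, send the empty word to $-1$, and send $-n$ to $-n-1$.

The map $p$ is connected. Let $h$ be the height function that gives each word its length and each $-n$ the value $-n$. Write $Y_n=h^{-1}(n)$.

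The *type* $\operatorname{tp}(u)$ of a word $u=u_0\cdots u_{n-1}$ consists of its length $n$ and the array
$$\bigl(F(u_i,\dots,u_j)\bigr)_{0\le i\le j<n}.$$
There are only countably many types.

**Lemma 6.3.** *Let $c\in T(Y)\setminus\{\mathrm{id}\}$ commute with $p$. There is an integer $s$ such that $h(yc)=h(y)+s$ for all $y\in Y$. If $s=0$, then $c$ preserves the relation "is an initial segment of" on words, and some word $u$ satisfies $\operatorname{tp}(uc)\ne\operatorname{tp}(u)$.*

*Proof.* The difference $h(yc)-h(y)$ is unchanged when $y$ is replaced by $yp$. Since $p$ is connected, this difference is a constant $s$.

Suppose $s=0$. Then $c$ fixes the one-point levels $Y_n$ with $n\le0$. It preserves initial segments because it commutes with $p$. Let $w\alpha_0$ be a shortest word moved by $c$. Then $wc=w$, so $(w\alpha_0)c=w\alpha_1$ for some $\alpha_1\ne\alpha_0$. We can now define $\alpha_2,\alpha_3,\dots$ recursively by
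$$(w\alpha_0\cdots\alpha_n)c=w\alpha_1\cdots\alpha_{n+1}.$$
Choose $n$ by Lemma 6.2, and take $u=w\alpha_0\cdots\alpha_{n-1}$. The function $F$ distinguishes the final $n$ letters of $u$ from those of $uc$. ∎

**Proposition 6.4.** *There are connected maps $a,b$ at distance at least $4$ in $\mathcal G(T(Y))$.*

*Proof.* **Step 1: construction.** List the ordered pairs of types as $(\sigma_k,\tau_k)$, $k\ge1$, with each pair occurring infinitely often. Choose integers $2\le m_1<m_2<\cdots$ such that $m_k$ exceeds the lengths of $\sigma_k$ and $\tau_k$, and $m_{k+1}-m_k\to\infty$. Fix an injection $\iota:\kappa^{<\omega}\to\kappa\setminus\{0\}$.

For each triple $(k,u,v)$ with $\operatorname{tp}(u)=\sigma_k$ and $\operatorname{tp}(v)=\tau_k$, define two words:

* $x_{k,u,v}$ is $u$ followed by copies of the letter $\iota(v)$, with total length $m_k+1$;
* $y_{k,u,v}$ is $v$ followed by copies of the letter $\iota(u)$, with total length $m_k$.

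Both assignments are injective. Indeed, the length determines $k$, the initial segment of the appropriate length determines one of $u,v$, and the last letter determines the other.

Let $A$ be the set of all $x_{k,u,v}$, and $B$ the set of all $y_{k,u,v}$. Every word in $A\cup B$ has length at least $2$ and a nonzero last letter. Hence $Y_n\setminus A$ and $Y_n\setminus B$ both have size $\kappa$ for $n\ge1$, and both have size $1$ for $n\le0$. There is therefore a permutation $\pi$ of $Y$ with
$$x_{k,u,v}\,\pi=y_{k,u,v},\qquad (Y_n\setminus A)\pi=Y_n\setminus B\quad(n\in\mathbb Z).$$

Put $a=p$ and $b=\pi p\pi^{-1}$. Define
$$h'(x)=h(x\pi),\qquad \delta(x)=h(x)-h'(x).$$
By construction, $\delta$ is $1$ on $A$ and $0$ elsewhere.

**Step 2: a four-point identity.** Suppose $a\sim c\sim d\sim b$. Then $c$ and $d'=\pi^{-1}d\pi$ are nonidentity maps commuting with $p$. By Lemma 6.3, they shift $h$ by constants $s$ and $t$, respectively. Thus, for all $x\in Y$,
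$$h(xc)=h(x)+s,\qquad h'(xd)=h'(x)+t.$$
Since $xcd=xdc$, it follows that
$$h(xcd)-h(xd)=h(xc)-h(x),\qquad h'(xcd)-h'(xc)=h'(xd)-h'(x).$$
Rearranging and subtracting gives
$$\delta(x)+\delta(xcd)=\delta(xc)+\delta(xd).\tag{1}$$

**Step 3: a point at which (1) fails.** If $s=0$, use Lemma 6.3 to choose a word $u$ with $\operatorname{tp}(uc)\ne\operatorname{tp}(u)$. Otherwise let $u$ be any word. Similarly, if $t=0$, choose $v$ with $\operatorname{tp}(vd')\ne\operatorname{tp}(v)$, and otherwise let $v$ be any word.

Choose $k$ with $(\sigma_k,\tau_k)=(\operatorname{tp}(u),\operatorname{tp}(v))$, so large that
$$|m_j-m_k|>\max(|s|,|t|)\quad\text{for all }j\ne k.$$
Let $x=x_{k,u,v}\in A$. We claim that $xc\notin A$.

* If $s\ne0$, then $xc$ lies on level $m_k+1+s$, which contains no point of $A$.
* If $s=0$, then $xc$ has length $m_k+1$ and begins with $uc$. Every word of $A$ on that level has an initial segment of type $\sigma_k$. But $uc$ has the same length as $u$ and a different type.

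The same argument, applied to $d'$, $v$ and $B$, gives $y_{k,u,v}d'\notin B$. Since $xd\pi=y_{k,u,v}d'$ and $A\pi=B$, we have $xd\notin A$.

The right side of (1) is therefore $0$, while the left side is at least $1$. This contradiction shows that $\operatorname{dist}(a,b)\ge4$. ∎

Propositions 4.1 and 4.2 give diameter $6$ for countably infinite $X$. Propositions 5.3 and 6.4 give diameter $4$ for $\aleph_0<|X|<\kappa(\omega)$. Propositions 5.5 and 6.1 give diameter $3$ for $|X|\ge\kappa(\omega)$. With Section 3, this proves the theorem for $T(X)$.

## 7. Partial transformations

We use three elementary observations. The first also appears in [8].

* **(P1)** If a partial map $c$ commutes with a full map $a$, then $x\in\operatorname{dom}c$ if and only if $xa\in\operatorname{dom}c$. Thus $\operatorname{dom}c$ is a union of components of $a$. In particular, every vertex commuting with a connected full map is full.
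* **(P2)** A partial map $c$ commutes with the partial identity $\mathrm{id}_U$ if and only if $x\in U\Leftrightarrow xc\in U$ for all $x\in\operatorname{dom}c$.
* **(P3)** If $x\notin\operatorname{im}a$ and $y\notin\operatorname{dom}a$, then $a$ commutes with the one-point map $[x\mapsto y]$, because both products are empty.

When convenient, we identify $P(X)$ with the full maps of $X^*=X\sqcup\{*\}$ that fix $*$, reading "undefined" as $*$.

### Proper ideals

For $\lambda=2$, each full constant is an isolated vertex, by (P1).

For $\aleph_0\le\lambda\le|X|$, apply Lemma 2.4 on $X^*$ to two vertices. The resulting map fixes $*$ and a point of $X$, and has rank less than $\lambda$. It is therefore a vertex, and the diameter is $2$.

Let $\lambda=r+1$ with $2\le r<\aleph_0$. The lower bound in Section 3 still applies. In a chain $a\sim c\sim g\sim d\sim b$, the maps $c,d$ are full by (P1), and the nonempty image of $g$ is still invariant under $e$ and $f$.

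For the upper bound, Section 3 covers two full maps. Suppose $a$ is not full. Since it has finite rank, (P3) gives $a\sim[x\mapsto y]$ for some $x,y$. This one-point map commutes with $\mathrm{id}_{\{z\}}$ for all $z\notin\{x,y\}$.

If $b$ is not full either, a common choice of $z$ gives $\operatorname{dist}(a,b)\le4$. If $b$ is full, let $f$ be an idempotent power of $b$, and choose $z\notin\operatorname{im}f\cup\{x,y\}$. The map $g$ given by Lemma 2.3 for $f$ and $z$ preserves both $\{z\}$ and its complement. Hence
$$a\sim[x\mapsto y]\sim\mathrm{id}_{\{z\}}\sim g\sim f\sim b.$$
This completes the proof of (B).

### Uncountable $X$

The maps in Propositions 6.1 and 6.4 are connected and full. By (P1), both lower bounds remain valid in $P(X)$.

For the upper bounds, we first show that every vertex $a$ commutes with a vertex that has countable rank or finite support as a map of $X^*$. For full $a$, this is Lemma 5.1. If $a$ is neither full nor surjective, it follows from (P3).

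Suppose $a$ is surjective but not full. Choose $y_0\notin\operatorname{dom}a$ and points $y_n$ with $y_{n+1}a=y_n$. Say that $x$ has *depth* $n$ if $xa^n$ is defined and lies outside $\operatorname{dom}a$. Send each point of depth $n$ to $y_n$, and leave the map undefined at points having no depth. This nonempty map has countable rank and commutes with $a$.

Now repeat the proofs of Propositions 5.3 and 5.5 on $X^*$, adding $*$ to the set $K$ in Lemma 5.2. All the maps produced are nonidentity maps fixing $*$, and none represents the empty map:

* the map from Lemma 5.2 fixes $K$ pointwise and preserves its nonempty complement;
* the maps from Lemma 2.4 and Proposition 5.5 fix pointwise the image of a vertex, and that image contains both $*$ and a point of $X$.

Thus the upper bounds $4$ and $3$ also hold in $P(X)$.

### Countably infinite $X$

Take $a,b$ from Proposition 4.2. By (P1), a chain of length $4$ between them has the form
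$$a\sim a^k\sim c\sim b^l\sim b.$$
The nonempty set $\operatorname{dom}c$ is a union of residue classes modulo $|k|$. It is also a union of sets $V\pi^{-1}$, where $V$ is a residue class modulo $|l|$. By (R2), it is all of $\mathbb Z$. The chain therefore lies in $T(\mathbb Z)$, contradicting Proposition 4.2. So the diameter is at least $5$.

For the upper bound, call a vertex *split* if it commutes with some $\mathrm{id}_U$ with $\emptyset\ne U\ne X$. We claim that every vertex $a$ commutes with a split vertex or with a full constant.

* If $a$ is full and has a fixed point, it commutes with a constant.
* If $a$ is full and has no fixed point, the map from Lemma 2.2 is split, by (P2).
* If $a$ is neither full nor surjective, the map $[x\mapsto y]$ from (P3) is split, with $U=\{x,y\}$.
* If $a$ is surjective but not full, then so is $a^2$, which is therefore a vertex. Points of depths $0$ and $1$ exist, and $a^2$ is split, with $U$ the set of points of even depth.

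Now let $a,b$ be vertices. If they commute with split vertices $a',b'$, then for suitable $U,V$,
$$a\sim a'\sim\mathrm{id}_U\sim\mathrm{id}_V\sim b'\sim b.$$
If $a\sim\bar x$ and $b\sim b'\sim\mathrm{id}_V$, choose a transposition $g$ that fixes $x$ and preserves $V$. This is possible because $V$ or its complement is infinite. Then
$$a\sim\bar x\sim g\sim\mathrm{id}_V\sim b'\sim b.$$
Finally, if $a\sim\bar x$ and $b\sim\bar y$, a transposition $g$ fixing $x$ and $y$ gives $a\sim\bar x\sim g\sim\bar y\sim b$.

Hence the diameter is $5$, and the theorem is proved. ∎
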